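\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Penrose inequality without horizon]{A short proof of the Riemannian Penrose inequality without horizon in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a complete metric on $\mathbb R^3\setminus\{O\}$ with nonnegative scalar curvature and an asymptotically flat end at infinity. J.~Zhu proved that its mass is at least $\sqrt{A_g/16\pi}$, where $A_g$ is the infimum of the areas of surfaces enclosing $O$, and that equality forces a Schwarzschild exterior. We give a simpler proof of both statements. One area minimization in a conformal metric produces a surface around $O$ with $\int H^2$ as small as we wish, and the Hawking mass bound then gives the inequality. In the equality case, the same inequality applied to a conformal variation of $g$ keeps a minimizing sequence for $A_g$ from escaping. The proof uses no $\mu$-bubbles, no diameter estimate and no positive mass theorem for arbitrary ends.
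\end{abstract}

\maketitle

\section{Introduction}

Write $M=\mathbb R^3\setminus\{O\}$, $B_r=\{|x|<r\}$ and $S_r=\partial B_r$. We call a smooth metric $g$ on $M$ \emph{admissible} if
\begin{itemize}
\item[(i)] $g$ is complete and its scalar curvature $R(g)$ is nonnegative;
\item[(ii)] $g$ is asymptotically flat (AF) at the infinity of $\mathbb R^3$, that is, $R(g)$ is integrable there and
$$
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|=O(|x|^{-1})\quad\text{as }|x|\to\infty.
$$
\end{itemize}
No asymptotics are imposed at the end $O$. The ADM mass of the AF end is
$$
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{|x|}\,\mathrm d\sigma .
$$
The half Schwarzschild manifold of mass $m>0$ is $\mathbb R^3\setminus B_{m/2}$ with the metric $(1+\frac m{2|x|})^4\delta_{ij}$. Every closed connected embedded surface $\Sigma\subset M$ bounds a bounded domain in $\mathbb R^3$. We say that $\Sigma$ \emph{encloses} $O$ if this domain contains $O$; otherwise $\Sigma$ is null-homologous in $M$. The area $|\Sigma|$, the mean curvature $H$ and all integrals below refer to $g$ unless another metric is named.

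The positive mass theorem \cite{SY,Witten} says that an AF $3$-manifold with nonnegative scalar curvature has $m\ge0$. The Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} improves this by the area of a horizon. We need the results of \cite{HI} in the following form.

\begin{theorem}[Huisken--Ilmanen]\label{Thm: HI}
Let $g$ be admissible, and let $\Sigma=\partial\Omega$ be a smooth closed connected surface enclosing $O$, with $\Omega$ bounded.
\begin{itemize}
\item[(a)] The strictly minimizing hull of $\Omega$ is a bounded open set containing $\Omega$. Its boundary $\Sigma'$ is $C^{1,1}$ and satisfies
$$
\int_{\Sigma'}H^2\le\int_\Sigma H^2,\qquad
m\ge\sqrt{\frac{|\Sigma'|}{16\pi}}\left(1-\frac1{16\pi}\int_{\Sigma'}H^2\right).
$$
\item[(b)] If $\Sigma$ is minimal, then $\mathbb R^3\setminus\Omega$ contains a closed connected neighborhood $M'$ of infinity bounded by finitely many minimal spheres, each of area at most $16\pi m^2$. If one of them has area $16\pi m^2$, then $M'$ is isometric to the half Schwarzschild manifold of mass $m$.
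\end{itemize}
\end{theorem}

\begin{remark}
Both parts involve only the outside of $\Sigma$, which is an ordinary AF manifold with compact boundary. Part (b) is Lemma 4.1 and the Main Theorem of \cite{HI}. To read off (a), alter $g$ near $O$ so that it is smooth on $\mathbb R^3$. The properties of the hull are Theorem 1.3 and (1.15) there. The weak inverse mean curvature flow of $\Omega$ (Theorem 3.1) starts from $\Sigma'$. Since $\mathbb R^3$ is simply connected, the flow stays connected, whatever the genus of $\Sigma$ (Lemma 4.2). So its Hawking mass is nondecreasing (Formula 5.8), with limit at most $m$ (Lemma 7.4).
\end{remark}

The positive mass theorem remains true when the other ends are merely complete \cite{LUY,LLU,ZhuPMT}. For the Penrose inequality there is an obstacle: an admissible metric may have no closed minimal surface at all. Zhu \cite{Zhu} gave such an example and showed that the area of the horizon can be replaced by
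$$
A_g=\inf\left\{|\Sigma|\ \left|\
\begin{array}{c}
\Sigma\text{ is a smooth closed embedded surface}\\
\text{homologous to }S_1\text{ in }M
\end{array}\right.\right\}.
$$
Our purpose is to give a simpler proof of his theorem. Recall that a surface enclosing $O$ is \emph{strictly outer-minimizing} if every other surface that encloses it has larger area.

\begin{theorem}[Zhu \cite{Zhu}]\label{Thm: main}
Every admissible metric $g$ satisfies
\begin{equation}\label{Eq: Penrose}
m\ge\sqrt{\frac{A_g}{16\pi}}.
\end{equation}
Equality holds if and only if there is a strictly outer-minimizing minimal $2$-sphere $\Sigma_h$, homologous to $S_1$, whose outside is isometric to the half Schwarzschild manifold of mass $\sqrt{A_g/16\pi}>0$.
\end{theorem}

The only earlier proof we know is the original one. Related later work includes a mass-capacity inequality for arbitrary ends \cite{BZ} and an extrinsic analogue of Theorem \ref{Thm: main} \cite{Li}. In \cite{Zhu}, the Hawking mass bound is applied to $\mu$-bubbles whose mean curvature is pointwise small. This smallness rests on a diameter bound, obtained from the second variation and Gromov's band width estimate. The case $A_g=0$ is quoted from \cite{LLU,ZhuPMT}. For rigidity, an infinite nested sequence of constant mean curvature spheres is built, each a limit of $\mu$-bubbles, and the volumes between them are summed to show that the sequence does not escape.

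We keep two ideas from \cite{Zhu}: the use of the Hawking mass of almost minimal surfaces, and the use of a theorem of Gromov and Lawson (Theorem \ref{Thm: GL}) to see that a limit surface is compact. The constructions just described are replaced by two observations.

First, the Hawking mass only asks for $H$ to be small in $L^2$. A minimal surface of the metric $f^{-2}g$ has $|H|\le2|\nabla f|/f$, so $\int H^2$ is at most $4\sup|\nabla f|^2$ times the very area being minimized. By completeness, $f$ can fall from $1$ to $0$ with arbitrarily small gradient. Its zero set then confines the minimizer, much as the blow-up of the prescribed curvature confines a $\mu$-bubble \cite{Gromov}. We never need to know where the minimizer lies or what its genus is. This gives \eqref{Eq: Penrose} and also $m>0$ (Section \ref{Sec: inequality}).

Second, in the equality case \eqref{Eq: Penrose} itself prevents escape. We find a conformal variation of $g$ that increases areas near $O$ at a faster relative rate than it increases $m^2$. By \eqref{Eq: Penrose}, surfaces of almost least area for the new metrics must keep a fixed share of their area away from $O$ (Section \ref{Sec: rigidity}). The variation is modelled on the first step of Bray's conformal flow \cite{Bray}.

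Apart from Theorems \ref{Thm: HI} and \ref{Thm: GL}, we use only linear elliptic theory and the standard existence, compactness and regularity theory for area minimizers \cite{Maggi,Simon}.

\section{Proof of \texorpdfstring{\eqref{Eq: Penrose}}{(1.1)}}\label{Sec: inequality}

Fix $r_0$ such that the spheres $S_r$, $r\ge r_0$, have positive mean curvature for the outward normal. Let $\mathcal C$ be the class of bounded sets of finite perimeter in $\mathbb R^3$ that contain a neighborhood of $O$. We write $P(E)$ for the $g$-perimeter of $E$ in $M$, and $P(E;U)$ for the part of it in $U$. Then
\begin{equation}\label{Eq: perimeter}
A_g=\inf_{E\in\mathcal C}P(E).
\end{equation}
Indeed, a set in $\mathcal C$ is approximated in perimeter by smooth sets in $\mathcal C$, whose boundaries are homologous to $S_1$. Conversely, a surface homologous to $S_1$ has a component enclosing $O$.

\begin{proposition}\label{Prop: Willmore}
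For every $\epsilon>0$ there is a smooth closed connected surface $\Sigma$ enclosing $O$ with $\int_\Sigma H^2\le\epsilon$.
\end{proposition}

\begin{proof}
Since $g$ is complete, smoothing a distance function gives a smooth $\rho:M\to[0,\infty)$ with $|\nabla\rho|\le1$ that vanishes outside $B_{r_0/2}$ and tends to $\infty$ at $O$. Let $L>0$ be a regular value of $\rho$, and put
$$
f=1-\rho/L,\qquad \hat g=f^{-2}g\quad\text{on }\{f>0\}.
$$
A surface with $g$-unit normal $\nu$ has $\hat g$-mean curvature
\begin{equation}\label{Eq: conformal H}
\hat H=fH-2\partial_\nu f.
\end{equation}
On the level set $\{f=s\}$, with $\nu=-\nabla f/|\nabla f|$, this equals $sH+2|\nabla f|$. It is positive for small $s>0$, because $\{f=0\}$ is a compact regular level set. Also $\hat g=g$ near $S_{r_0}$. So for small $s$ the compact manifold $W=\{f\ge s\}\cap\bar B_{r_0}$ has strictly mean-convex boundary with respect to $\hat g$.

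Minimize $\hat g$-area in the integral homology class of $S_{r_0}$ in $W$. By mean-convexity, the minimizer is a sum, with integer multiplicities, of smooth closed embedded $\hat g$-minimal surfaces in the interior of $W$. It is not null-homologous in $M$, so some component $\Sigma$ encloses $O$. By \eqref{Eq: conformal H} we have $H=2\partial_\nu f/f$ on $\Sigma$, and therefore
$$
\int_\Sigma H^2\le\frac4{L^2}\int_\Sigma f^{-2}=\frac4{L^2}|\Sigma|_{\hat g}\le\frac4{L^2}|S_{r_0}|.
$$
By Sard's theorem $L$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of \eqref{Eq: Penrose}]
Let $0<\epsilon<16\pi$, and apply Theorem \ref{Thm: HI}(a) to the surface of Proposition \ref{Prop: Willmore}. We get
\begin{equation}\label{Eq: positive}
m\ge\sqrt{\frac{|\Sigma'|}{16\pi}}\left(1-\frac{\epsilon}{16\pi}\right)>0.
\end{equation}
By \eqref{Eq: perimeter} we have $|\Sigma'|\ge A_g$. Now let $\epsilon\to0$.
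\end{proof}

\section{Proof of rigidity}\label{Sec: rigidity}

We first record what \eqref{Eq: Penrose} says about conformal changes of an admissible metric $g$. Let $\phi$ be harmonic near infinity and tend to $0$ there. The function $|x|^{-1}-|x|^{-3/2}$ is superharmonic for large $|x|$, so the maximum principle and Schauder estimates give $|\phi|+|x||\partial\phi|+|x|^2|\partial^2\phi|=O(|x|^{-1})$. The flux
$$
c(\phi)=-\frac1{4\pi}\int_{S_r}\partial_\nu\phi\qquad(\nu\text{ outward},\ r\text{ large})
$$
does not depend on $r$. Suppose in addition that $\phi:M\to[0,1]$ is smooth, that $t>-1$, and that $t\Delta\phi\le0$. Then $g_t=(1+t\phi)^4g$ is complete and AF, and
$$
R(g_t)=(1+t\phi)^{-5}\big((1+t\phi)R(g)-8t\Delta\phi\big)\ge0.
$$
So $g_t$ is admissible. Its mass integrand differs from that of $g$ by $-8t\partial_\nu\phi+O(|x|^{-3})$, so its mass is $m+2tc(\phi)$. Thus \eqref{Eq: Penrose} gives
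\begin{equation}\label{Eq: variation}
m+2tc(\phi)\ge\sqrt{\frac{A_{g_t}}{16\pi}}.
\end{equation}

We use \eqref{Eq: variation} once with $t<0$ and once with $t>0$. The first use is the known argument for the mass-capacity inequality; see \cite[Theorem 8]{Bray} and, for arbitrary ends, \cite[Proposition 2.3]{BZ}.

\begin{lemma}\label{Lem: potential}
There are $\delta\in(0,r_0)$ and a smooth superharmonic function $\psi:M\to[0,1]$ such that $\psi=1$ on $B_\delta\setminus\{O\}$, $\psi$ is harmonic near infinity and tends to $0$ there, and $c(\psi)<m$.
\end{lemma}

\begin{proof}
Let $\phi_\delta$ be the harmonic function on $\mathbb R^3\setminus B_\delta$ that equals $1$ on $S_\delta$ and tends to $0$ at infinity. As $\delta\downarrow0$ these functions decrease, by the maximum principle. Hence they converge locally smoothly to a harmonic function $\phi:M\to[0,1]$ tending to $0$ at infinity, and $c(\phi_\delta)\to c(\phi)$. Letting $t\downarrow-1$ in \eqref{Eq: variation} gives $c(\phi)\le m/2$. Since $m>0$ by \eqref{Eq: positive}, we can fix $\delta<r_0$ and $\lambda>1$ with $\lambda c(\phi_\delta)<m$.

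Round off the corner of $\min\{\lambda s,1\}$ to get a smooth concave function $\chi:[0,1]\to[0,1]$ with $\chi(s)=\lambda s$ near $0$ and $\chi=1$ near $1$. Let $\psi=\chi(\phi_\delta)$, extended by $1$ inside $S_\delta$. Then $\Delta\psi=\chi''(\phi_\delta)|\nabla\phi_\delta|^2\le0$ and $c(\psi)=\lambda c(\phi_\delta)<m$.
\end{proof}

\begin{lemma}\label{Lem: no escape}
Suppose that $A_g=16\pi m^2$. Then there are a compact set $K\subset M$ and sets $E_i\in\mathcal C$ with
$$
P(E_i)\to A_g\quad\text{and}\quad\liminf_{i\to\infty}P(E_i;K)>0.
$$
\end{lemma}

\begin{proof}
Take $\psi$ and $\delta$ from Lemma \ref{Lem: potential}. Put $\theta=c(\psi)/m<1$ and $g_t=(1+t\psi)^4g$ for $t>0$. By \eqref{Eq: variation} we have $A_{g_t}\le(1+2\theta t)^2A_g$. Choose $E_t\in\mathcal C$ with $g_t$-perimeter at most $A_{g_t}+t^2$. The area element of $g_t$ is $(1+t\psi)^4\ge1+4t\psi$ times that of $g$, so as $t\downarrow0$
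\begin{equation}\label{Eq: first order}
P(E_t)+4tP(E_t;B_\delta)\le A_g+4t\theta A_g+O(t^2).
\end{equation}
Replacing $E_t$ by $E_t\cap B_{r_0}$ does not increase the left side. This follows from the divergence theorem on $E_t\setminus B_{r_0}$, applied to the unit normal field of the mean-convex spheres $S_r$. So we may assume $E_t\subset B_{r_0}$.

Since $P(E_t)\ge A_g$, inequality \eqref{Eq: first order} gives both $P(E_t)\to A_g$ and $P(E_t;B_\delta)\le\theta A_g+O(t)$. With $K=\bar B_{r_0}\setminus B_\delta$ it follows that
$$
P(E_t;K)\ge(1-\theta)A_g-O(t).
$$
As $A_g=16\pi m^2>0$, any sequence $t_i\downarrow0$ gives the required sets.
\end{proof}

The last ingredient is classical.

\begin{theorem}[Gromov--Lawson {\cite[Theorem 8.11]{GL}}]\label{Thm: GL}
In an oriented $3$-manifold with nonnegative scalar curvature, a complete connected two-sided stable minimal surface of finite area is compact.
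\end{theorem}

\begin{proof}[Proof of rigidity]
If $\Sigma_h$ is as in Theorem \ref{Thm: main}, then $m=\sqrt{A_g/16\pi}$, because the mass is an isometry invariant of the end. Conversely, assume $A_g=16\pi m^2$, and take $K$ and $E_i$ from Lemma \ref{Lem: no escape}. A subsequence converges in $L^1_{\mathrm{loc}}(M)$ to a set $E$ with $P(E)\le A_g$.

The usual cut-and-paste argument shows that $E$ is locally perimeter minimizing and that $P(E)>0$. Let $F$ be a set of locally finite perimeter that agrees with $E$ outside a compact subset of $M$. Choose an open coordinate annulus $U\Subset M$ containing this subset and $K$. For almost every choice of its radii, along a subsequence, the traces of $E_i$ on $\partial U$ converge in $L^1$ to that of $E$. The set $(F\cap U)\cup(E_i\setminus U)$ belongs to $\mathcal C$, so
$$
A_g\le P(F;U)+P(E_i)-P(E_i;U)+o(1).
$$
Since $P(E_i)\to A_g$, this and lower semicontinuity give
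$$
P(E;U)\le\liminf_{i\to\infty}P(E_i;U)\le P(F;U).
$$
So $E$ is locally minimizing. The choice $F=E$ gives $P(E)\ge\liminf P(E_i;K)>0$.

By regularity theory, the boundary $\partial E$ in $M$ is a nonempty, smooth, properly embedded, two-sided stable minimal surface of finite area. Let $\Sigma$ be one of its components. It is complete, hence compact by Theorem \ref{Thm: GL}. Let $D\subset\mathbb R^3$ be the bounded domain with boundary $\Sigma$. If $O\notin D$, then the symmetric difference $E\triangle D$ agrees with $E$ outside a compact subset of $M$ and has the smaller boundary $\partial E\setminus\Sigma$, which is impossible. So $\Sigma$ is a closed minimal surface enclosing $O$.

Now apply Theorem \ref{Thm: HI}(b). The boundary of $M'$ separates $O$ from infinity, so one of its spheres, $\Sigma_h$, encloses $O$. Then
$$
16\pi m^2=A_g\le|\Sigma_h|\le16\pi m^2.
$$
Hence $M'$ is the half Schwarzschild manifold of mass $m=\sqrt{A_g/16\pi}>0$, and $\Sigma_h$ is its whole boundary. The interior of $M'$ is foliated by spheres of positive mean curvature, so $\Sigma_h$ is strictly outer-minimizing by the divergence theorem.
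\end{proof}

\end{document}
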